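\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[textwidth=15cm,textheight=21cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\vv}{\mathrm v}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}

\title{Superlinear equations on metric graphs without symmetry:\\ nonexistence and infinite multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $-u''=f(x,u)$ with Kirchhoff conditions on a compact metric graph, where $f$ is superlinear but need not be odd. On a segment or a circle, superlinearity is known to force infinitely many solutions. We prove that no other graph has this property. On every graph with a vertex of degree at least three, there is a nonlinearity of power growth, piecewise constant in $x$ and satisfying the Ambrosetti--Rabinowitz condition, for which the equation has no solution at all. In the second part we show that this cannot happen for autonomous equations. If $f=g(u)$ satisfies the Ambrosetti--Rabinowitz condition, then on every compact graph with $q$ edges there are at least $cm^q$ solutions with at most $m$ zeros. They realize a positive proportion of all the ways of distributing zeros among the edges. In particular, the NLS equation has at least $cm^q$ solutions of Morse index at most $m$.
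\end{abstract}

{\small\noindent Keywords: Metric graphs; Superlinear equations; Ambrosetti--Rabinowitz condition; A priori bounds; Multiplicity without symmetry.}

\section{Introduction and main results}

Much is now known about stationary nonlinear Schr\"odinger (NLS) equations on metric graphs; see the survey \cite{KNP}. Carrillo, De Coster, Galant, Jeanjean and Troestler \cite[Section 4]{CDGJT} recently proved that, for NLS equations on a compact graph with positive weight and bounded frequency, a set of solutions is bounded in $L^\infty$ exactly when its Morse indices are bounded. This is the counterpart of a theorem of Bahri and Lions \cite{BL92}, and it rests on Hartman's observation \cite{Ha} that large solutions of a superlinear ODE oscillate many times. Such results describe large solutions. Here we ask whether a superlinear equation on a graph must have any.

Throughout, $\G=(\mathcal E,\mathcal V)$ is a compact connected metric graph. Vertices of degree two play no role and we suppress them, except that a circle keeps one vertex. We call $\G$ \emph{branching} if it has a vertex of degree at least three. Otherwise $\G$ is a segment or a circle. We study
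\begin{equation}\label{P}
\begin{cases}
-u''=f(x,u)&\text{on every edge }e\in\mathcal E,\\
u\text{ is continuous on }\G,\\
\displaystyle\sum_{e\succ\vv}\frac{\mathrm du_e}{\mathrm dx}(\vv)=0&\text{at every vertex }\vv\in\mathcal V,
\end{cases}
\end{equation}
where the derivatives point into the edges. Solutions are of class $W^{2,\infty}$ on each edge. With $F(x,s)=\int_0^sf(x,t)\dd t$, we use the following conditions.
\begin{itemize}[leftmargin=3.2em]
\item[(F)] $\G$ is cut into finitely many intervals, called \emph{cells}. On the $j$-th cell, $f(x,s)=f_j(s)$, where $f_j$ is locally Lipschitz and $f_j(s)/s\to+\infty$ as $|s|\to\infty$.
\item[(AR)] There are $\theta>2$ and $s_0>0$ such that $sf(x,s)\ge\theta F(x,s)>0$ for $|s|\ge s_0$.
\end{itemize}

If $f$ is odd and (AR) holds, the symmetric mountain pass theorem \cite{AR} gives infinitely many solutions on every $\G$. On a segment or a circle, neither oddness nor (AR) is needed. This is a classical result, going back in various forms to Ehrmann \cite{Eh}, Jacobowitz \cite{Ja}, Hartman \cite{Ha} and Struwe \cite{St}. Since a graph is one-dimensional, one might expect the same on every graph. Our main result shows that this fails as soon as there is a junction.

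\begin{theorem}\label{main}
Let $\G$ be a branching graph. There is $p_0>2$ such that, for every $p\in(2,p_0)$, each of the following occurs for some $f$ satisfying {\rm(F)}, {\rm(AR)} and
\begin{equation}\label{growth}
C^{-1}|s|^p\le sf(x,s)\le C|s|^p\qquad\text{for }|s|\text{ large}.
\end{equation}
\begin{enumerate}[(i)]
\item $f(x,0)=0$, and $u\equiv0$ is the only solution of \eqref{P}.
\item Problem \eqref{P} has no solution.
\end{enumerate}
\end{theorem}

Together with the classical result, recalled in Appendix~\ref{app}, this gives a complete classification.

\begin{corollary}\label{class}
The following are equivalent.
\begin{enumerate}[(a)]
\item $\G$ is a segment or a circle.
\item For every $f$ satisfying {\rm(F)}, problem \eqref{P} has infinitely many solutions.
\item For every $f$ satisfying {\rm(F)} and {\rm(AR)}, problem \eqref{P} has at least one solution.
\end{enumerate}
\end{corollary}

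The proof of Theorem~\ref{main} combines three facts. First, (AR) allows the period of an autonomous oscillator to be exactly constant on long ranges of energy. On such a range, the effect of a cell on the Cauchy data depends only on its length modulo the period. Second, a long row of these cells can imitate the equation $U''=-|U|$. An edge then forces the solution to have a prescribed sign at a vertex, or to be small there. Third, two edges which prescribe opposite signs force all the Cauchy data at their common vertex to be small, including those of a third edge. The frequency of the third edge can then be raised without creating solutions. By letting the edges take turns, we send all the frequencies to infinity.

Our second result shows that, under (AR), the obstruction comes entirely from the dependence on $x$.

\begin{theorem}\label{auto}
Let $\G$ be a compact graph with $q$ edges, and let $f(x,s)=g(s)$ be locally Lipschitz and satisfy {\rm(AR)}. There is $c>0$ such that, for all large $m$, at least $cm^q$ vectors $(n_e)\in\mathbb N^{\mathcal E}$ with $2\sum_en_e\le m$ have the following property: problem \eqref{P} has a solution which is positive at the vertices and has exactly $2n_e$ zeros on each edge $e$. In particular, \eqref{P} has infinitely many solutions.
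\end{theorem}

No symmetry and no upper bound on $g$ are required. The order $m^q$ is optimal for the number of such vectors, since there are only $O(m^q)$ vectors in all. The theorem also gives new information in the odd case, where symmetric minimax methods provide a count that is linear in $m$.

\begin{corollary}\label{nls}
Let $\G$ be a compact graph with $q$ edges, $p>2$ and $\lambda\in\R$. There is $c>0$ such that, for all large $m$, the equation $-u''+\lambda u=|u|^{p-2}u$ with Kirchhoff conditions has at least $cm^q$ solutions of Morse index at most $m$.
\end{corollary}

Let us relate these results to earlier work. Multiplicity on compact graphs has mostly been studied with prescribed mass, so that the frequency is an additional unknown \cite{Do,JS,GW}, or for positive solutions \cite{DM}. Describing solutions by the energy and phase on each edge is standard; see \cite{GnW,KNP}. We are not aware of an earlier result on infinite multiplicity, or on its failure, for a fixed non-odd superlinear equation on a general graph.

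The corresponding question on Euclidean domains has a long history. Wang \cite{Wa} obtained three nontrivial solutions without symmetry. Infinitely many are known for certain perturbations of odd problems \cite{BL88,MP}, and the preprint \cite{LL} announces infinite multiplicity under (AR). We neither use nor assess that claim. Theorem~\ref{main} concerns graphs only, but it shows that (AR), power growth and compactness do not by themselves produce solutions.

Several ingredients of our proofs are classical. These are Abel's reconstruction of a potential from its period \cite[\S12]{La}, jumping nonlinearities \cite{Fu}, the Ambrosetti--Prodi \cite{AP} type equation $U''=-|U|$, and the Lie--Trotter product formula. Two limitations should be noted. The exponent in Theorem~\ref{main} is close to $2$, and we do not know whether (AR) can be weakened to superlinearity in Theorem~\ref{auto}.

Section~\ref{prelim} contains the ODE lemmas. Theorem~\ref{main} is proved in Section~\ref{sec:main}, and Theorem~\ref{auto} and Corollary~\ref{nls} in Section~\ref{sec:auto}.

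\medskip\noindent\textbf{Notations:} The edge $e$ has length $\ell_e$ and two \emph{ends}, even if it is a loop. An end at a vertex of degree one is a \emph{tip}, and an edge with a tip is \emph{pendant}. An end at a vertex of degree at least three is a \emph{branch end}. The largest degree of a vertex is $D$. We write $s^\pm=\max\{\pm s,0\}$ and $\R_+=[0,\infty)$. For $z=(z_1,z_2)\in\R^2$, we set $\overline z=(z_1,-z_2)$. The notation $A\asymp B$ means $C^{-1}B\le A\le CB$.

\section{Some preliminaries and oscillators with prescribed period}\label{prelim}

In this section, $C$ and the constants in $O(\cdot)$ and $\asymp$ are absolute. Let $\beta=1/\sqrt3$. For $b\in\{1,\beta\}$, let $\phi^b_t$ be the flow on $\R^2$ of
\[
X_b(z)=(z_2,\,-z_1^++b^2z_1^-).
\]
This field is $1$-Lipschitz. Its flow preserves $z_2^2+(z_1^+)^2+b^2(z_1^-)^2$, and all its orbits have period $P_b=\pi+\pi/b$. Hence
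\begin{equation}\label{flow}
|\phi^b_tz|\le\sqrt3\,|z|,\qquad|\phi^b_tz-\phi^b_tz'|\le C|z-z'|\qquad\text{for all }t\in\R.
\end{equation}
The maps $\phi^1_t$ are rotations, and $\phi^1_\pi=-\mathrm{Id}$.

The next lemma produces nonlinear oscillators that stay close to $\phi^b$ for all times.

\begin{lemma}\label{abel}
Let $\omega:(0,\infty)\to(0,\infty)$ be smooth, with
\[
0\le\kappa(E):=E\omega'(E)/\omega(E)\le\kappa_0\le1/4 .
\]
Define
\[
\xi(E)=\frac1{\sqrt2}\int_0^E\frac{\mathrm d\sigma}{\omega(\sigma)\sqrt{E-\sigma}} .
\]
Then $\xi$ is an increasing diffeomorphism of $(0,\infty)$. Let $\Gamma=\xi^{-1}$, and set $V(s)=\Gamma(s^++bs^-)$, with $V(0)=0$. The following hold.
\begin{enumerate}[(i)]
\item $1\le\xi(E)\omega(E)/\sqrt{2E}\le1+C\kappa_0$. Moreover $E\xi'(E)/\xi(E)=\frac12-\bar\kappa(E)$, where
\[
C^{-1}\,t\log\frac{\omega(E)}{\omega(tE)}\le\bar\kappa(E)\le\kappa_0\qquad\text{for every }t\in(0,1).
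\]
\item If $-w''=V'(w)$ and $\frac12w'^2+V(w)=E>0$, then $\zeta=(w,w'/\omega(E))$ satisfies
\[
|\zeta(x)|\asymp\frac{\sqrt E}{\omega(E)},\qquad
\bigl|\zeta(x)-\phi^b_{\omega(E)x}\zeta(0)\bigr|\le C\kappa_0\frac{\sqrt E}{\omega(E)}\qquad\text{for all }x\in\R .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
\xi(E)=\sqrt{E/2}\int_0^1\frac{\mathrm dt}{\omega(tE)\sqrt{1-t}},\qquad1\le\frac{\omega(E)}{\omega(tE)}\le t^{-\kappa_0}\quad(0<t\le1).
\]
This gives the first claim in (i). Differentiating shows that $\bar\kappa(E)$ is the average of $\kappa(tE)$ with respect to the probability density proportional to $\omega(tE)^{-1}(1-t)^{-1/2}$ on $(0,1)$. This density is at least $C^{-1}$. Therefore $\bar\kappa\le\kappa_0$ and
\[
C\bar\kappa(E)\ge\int_t^1\kappa(\sigma E)\dd\sigma\ge t\int_t^1\kappa(\sigma E)\frac{\mathrm d\sigma}\sigma=t\log\frac{\omega(E)}{\omega(tE)} .
\]
This proves (i). In particular $\frac14\le E\xi'/\xi\le\frac12$, so $\xi$ is a diffeomorphism.

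By Fubini's theorem,
\[
\int_0^E\frac{\xi(\sigma)\dd\sigma}{\sqrt{E-\sigma}}=\frac\pi{\sqrt2}\int_0^E\frac{\mathrm d\sigma}{\omega(\sigma)} .
\]
Differentiating in $E$, we see that the time taken by $w$ to go from $0$ to its maximum is
\[
\int_0^E\frac{\xi'(\sigma)\dd\sigma}{\sqrt{2(E-\sigma)}}=\frac\pi{2\omega(E)} .
\]
On the negative side this time is divided by $b$. So $w$ has period exactly $P_b/\omega(E)$.

At each point, either $w'^2\ge E$ or $|w|\ge\xi(E/2)$. Also $w'^2\le2E$ and $|w|\le\xi(E)/b$. With (i), this gives the first estimate in (ii).

For $s=\xi(tE)$ with $0<t\le1$, part (i) yields
\[
\Gamma'(s)=(1+O(\kappa_0))\,\omega(tE)^2s,\qquad s\le t^{1/4}\xi(E).
\]
Since $t^{1/4}(1-t^{2\kappa_0})\le C\kappa_0$, we obtain
\[
|\Gamma'(s)-\omega(E)^2s|\le C\kappa_0\,\omega(E)^2\xi(E)\qquad\text{for }0\le s\le\xi(E).
\]
Thus, in the variable $\omega(E)x$, the function $\zeta$ solves $\dot\zeta=X_b(\zeta)+O(\kappa_0\xi(E))$. Gronwall's inequality gives the second estimate in (ii) over one period. The two functions being compared have the same period, so the estimate holds for all $x$.
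\end{proof}

Let $\Psi_t$ be the flow of the equation $U''=-|U|$. Its vector field is
\begin{equation}\label{comb}
(z_2,-|z_1|)=3X_\beta(z)-2X_1(z).
\end{equation}

\begin{lemma}\label{long}
For every $\eps>0$ there is $T>0$ such that, for all $T'\ge T$ and $z\in\R^2$,
\[
\dist\bigl(\overline{\Psi_{T'}z},\ \R_+(-1,1)\bigr)\le\eps\max\{|z|,|\Psi_{T'}z|\}.
\]
\end{lemma}

\begin{proof}
Suppose not. After reversing the variable and normalizing, we find solutions $U_i$ on $[0,T_i]$, with $T_i\to\infty$, whose Cauchy data at both endpoints have norm at most $1$, and such that $(U_i(0),U_i'(0))$ is at distance at least $\eps$ from $\R_+(-1,1)$. We have
\[
\int_0^{T_i}|U_i|=U_i'(0)-U_i'(T_i)\le2 .
\]
A subsequence therefore converges locally in $C^1$ to a solution $U$ which is concave and integrable on $[0,\infty)$. Such a function is nondecreasing and tends to $0$, so $U\le0$. Then $U''=U$, and $U=-ce^{-x}$ with $c\ge0$. Its initial data lie on $\R_+(-1,1)$, a contradiction.
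\end{proof}

\begin{lemma}\label{trotter}
Let $T>0$, let $n\ge T$ be an integer, and set $\tau=T/n$. Let $\Phi$ be a composition of $i$ maps, $2n\le i\le4n$, which are alternately $\phi^\beta_{3\tau}$ and $\phi^1_{-2\tau}$, starting with either one. Then
\[
|\Phi z-\Psi_{i\tau/2}z|\le C_T\,\tau|z|\qquad\text{for all }z\in\R^2,
\]
where $C_T$ depends only on $T$.
\end{lemma}

\begin{proof}
By \eqref{comb}, the composition of two consecutive factors is $z\mapsto\Psi_\tau z+O(\tau^2|z|)$, and its Lipschitz constant is at most $e^{5\tau}$. There are at most $2T/\tau$ such pairs, so their errors add up to at most $C_T\tau|z|$. A leftover single factor, like $\Psi_{\tau/2}$, has the form $z\mapsto z+O(\tau|z|)$.
\end{proof}

\section{A priori estimates and proof of Theorem \ref{main}}\label{sec:main}

Let $\G$ be branching. Every edge then has at least one branch end. Set $\eps=1/(9D)$, and let $T$ be given by Lemma~\ref{long} with $\eps/4$ in place of $\eps$. Fix $n\ge T$ so large that $\tau=T/n$ satisfies $2C_T\tau\le\eps/4$. We shall then choose $\eta>0$ small, $\Lambda_0$ large and $\delta>0$ small, in this order.

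\subsection{Construction of the nonlinearity}

\noindent\textit{Step 1: Cells and phases.}
To each branch end we associate an \emph{arm}. The arm is the whole edge if the edge is pendant, and otherwise it is the half of the edge adjacent to that end. Cut each arm into $2n+1$ cells. The cell touching the vertex is the \emph{switch} of the arm. The others are \emph{working cells}, numbered $1,\dots,2n$ starting from the switch.

The cell $j$ has a length $l_j$ and a parameter $b_j$. For a switch, $b_j=1$. Along each edge, we assign to the working cells alternately
\[
(b_j,\tau_j)=(\beta,3\tau)\qquad\text{and}\qquad(b_j,\tau_j)=(1,-2\tau).
\]
Each cell also carries a \emph{phase} in $\R/P_{b_j}\mathbb Z$, which will change in the course of the construction. A working cell is \emph{on} if its phase is $\tau_j$, and \emph{off} if its phase is $0$. An arm has \emph{sign} $-1$ if its switch has phase $0$, and sign $+1$ if its switch has phase $\pi$.

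\medskip\noindent\textit{Step 2: The schedule.}
A \emph{service} of an arm consists of $4n+1$ moves, each of which resets the phase of one cell:
\begin{itemize}
\item the switch is set to a new sign, possibly equal to the old one;
\item the cells $1,2,\dots,2n$ are turned off, in this order;
\item the cells $2n,2n-1,\dots,1$ are turned on, in this order.
\end{itemize}
Order all the arms of $\G$, and serve them one after the other, cyclically and forever. Number the resulting moves $k=1,2,\dots$, and let $R$ be the number of moves in a full cycle. Every cell is reset at least once in any $R$ consecutive moves.

Initially all working cells are on. At a vertex of degree $d\ge3$, the $i$-th arm in the chosen order has initial sign $(-1)^i$, and the $h$-th service at that vertex sets the sign $(-1)^{d+h}$. The following properties hold initially and during every move.
\begin{itemize}[leftmargin=3em]
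\item[(S1)] An arm which is not being served has all its working cells on. In the arm being served, the working cells between the switch and the cell being reset are off, and those beyond the cell being reset are on.
\item[(S2)] At every vertex of degree at least three, there are two arms of opposite signs which are not being served.
\end{itemize}
For (S2), take the last two arms at the vertex whose service has been completed, counting the initial assignment as a round of services. Since $d\ge3$, neither of them is the next one to be served there.

\medskip\noindent\textit{Step 3: Frequencies.}
Let $R\eta\le1$ and $\Lambda_k=\Lambda_0e^{\eta k}$. We define a smooth nondecreasing function $\Omega_j:\R\to(0,\infty)$ for each cell.

For $r\le2$, $\Omega_j(r)$ is the least $\Omega\ge\Lambda_0$ such that $l_j\Omega$ is congruent modulo $P_{b_j}$ to the initial phase of the cell. If move $k$ resets the cell $j$, then on $[2k,2k+1]$ the function $\Omega_j$ rises to the least $\Omega\ge\Lambda_k$ such that $l_j\Omega$ is congruent to the new phase. We interpolate $\log\Omega_j$ using one fixed smooth monotone profile. Outside these intervals, $\Omega_j$ is locally constant.

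Take $\Lambda_0$ so large that the value chosen at move $k$ lies in $[\Lambda_k,e^{\eta/2}\Lambda_k]$, and likewise for the initial value with $k=0$. Each reset of the cell $j$ then multiplies $\Omega_j$ by a factor between $e^{\eta/2}$ and $e^{(R+1)\eta}$. So $0\le\Omega_j'/\Omega_j\le C$, with $C$ absolute.

Define the windows $I_0=(-\infty,2]$ and $I_k=[2k-1,2k+2]$ for $k\ge1$. Then
\begin{equation}\label{window}
|\log(\Omega_j(r)/\Lambda_k)|\le R\eta\qquad\text{for all }r\in I_k\text{ and all }j.
\end{equation}
On $I_k$, every $\Omega_j$ is constant, except that of the cell reset by move $k$. For each of the other cells, $l_j\Omega_j$ is congruent to its current phase.

\medskip\noindent\textit{Step 4: The nonlinearity.}
Apply Lemma~\ref{abel} with $b=b_j$ and
\[
\omega_j(E)=\Omega_j(\delta\log E),\qquad\kappa_0=C\delta\le1/4 .
\]
Denote the resulting functions by $\xi_j$, $\bar\kappa_j$ and $V_j$, and set
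\[
f(x,s)=V_j'(s)\qquad\text{on the cell }j.
\]
Since $\omega_j$ is constant on $(0,1]$, the function $V_j'$ is piecewise linear near $0$. It is smooth elsewhere, hence locally Lipschitz, and $V_j'(0)=0$.

For $E\ge1$ we have $\omega_j(E)\asymp E^{\eta\delta/2}$, with constants that now depend on the construction. By Lemma~\ref{abel}(i), $V_j(s)\asymp|s|^p$ for large $|s|$, where
\[
p=\frac2{1-\eta\delta}.
\]
The same lemma gives
\[
\frac{sV_j'(s)}{V_j(s)}=\frac1{\frac12-\bar\kappa_j(V_j(s))}\in[2,4].
\]
This proves \eqref{growth} and (F).

Finally, let $t=e^{-(2R+2)/\delta}$. For large $E$, the interval $[\delta\log(tE),\delta\log E]$ contains $R$ complete consecutive moves. Hence $\log(\omega_j(E)/\omega_j(tE))\ge\eta/2$, and $\bar\kappa_j(E)\ge C^{-1}t\eta/2$. This proves (AR). As $\delta$ ranges over an interval $(0,\delta_0)$, the exponent $p$ ranges over an interval $(2,p_0)$.

\subsection{Estimates at the ends of the edges}

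Let $w=(w_e)_{e\in\mathcal E}$ be a family of functions, not all zero, such that $-w_e''=f(x,w_e)$ on each edge. No condition is imposed at the vertices. On the cell $j$, the energy $E_j=\frac12w'^2+V_j(w)$ is constant. Let $E^*=\max_jE_j>0$, and let $k\ge0$ be the least integer such that $\delta\log E^*\le2k+2$. Set
\[
M=\frac{\sqrt{E^*}}{\Lambda_k}.
\]

We call an end \emph{active} if its arm is being served during move $k$. No end is active if $k=0$. If the active end belongs to a pendant edge, we say that the tip of this edge is \emph{ignored}. For an end $\iota$, let $z_\iota=(w,w'/\Lambda_k)$ be evaluated at $\iota$, with the derivative pointing into the edge. Put
\[
Z=\max\{|z_\iota|:\iota\text{ is not ignored}\}.
\]
If $\iota$ is a branch end which is not active, let $\sigma_\iota$ be the current sign of its arm. If $\iota$ is a tip, let $\sigma_\iota=-1$.

\begin{proposition}\label{ends}
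There is $K$, depending only on $n$, such that the following holds when $\eta$ and $\delta$ are small enough, independently of $w$. We have $M\le KZ$, and
\begin{equation}\label{ray}
\dist\bigl(z_\iota,\ \R_+\,\sigma_\iota(1,-1)\bigr)\le\eps Z
\end{equation}
for every end $\iota$ which is neither active nor ignored.
\end{proposition}

\begin{proof}
We travel along an edge in either direction and write $z=(w,w'/\Lambda_k)$, with the derivative taken in the direction of travel. Below, $C$ is absolute and $K'$ depends only on $n$.

\medskip\noindent\textit{Step 1: Crossing one cell.}
Let $z_-$ and $z_+$ be the values of $z$ on entering and leaving the cell $j$. We claim that
\begin{equation}\label{cell}
|z_+-\phi^{b_j}_{\vartheta_j}z_-|\le\eps'M,\qquad\eps':=C(R\eta+\delta).
\end{equation}
Here $\vartheta_j$ is the current phase of the cell, unless this cell is the one reset by move $k$, in which case $\vartheta_j$ is some real number.

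The claim is trivial if $E_j=0$. If $\delta\log E_j\in I_k$, it follows from Lemma~\ref{abel}(ii), \eqref{flow} and \eqref{window}, with $\vartheta_j=l_j\omega_j(E_j)$.

In the remaining case, $k\ge1$ and $E_j<E^-:=e^{(2k-1)/\delta}$. Then $|w|\le\sqrt3\,\xi_j(E^-)$ and $|w'|\le\sqrt{2E^-}$ on the cell. By the minimality of $k$, we have $E^*>e^{2k/\delta}$. Using Lemma~\ref{abel}(i) and \eqref{window}, we get
\[
|z|\le C\sqrt{E^-}/\Lambda_k\le Ce^{-1/(2\delta)}M\le C\delta M
\]
on the cell. So \eqref{cell} holds for any value of $\vartheta_j$.

\medskip\noindent\textit{Step 2: $M\le KZ$.}
On a cell of energy $E^*$, Lemma~\ref{abel}(ii) and \eqref{window} give $|z|\ge M/C$. This cell can be reached from a branch end of its edge by crossing at most $4n+2$ cells, and branch ends are never ignored. By \eqref{flow} and \eqref{cell},
\[
M\le K'(Z+\eps'M).
\]
If $\eta$ and $\delta$ are small, we obtain $M\le KZ$. From now on, the errors in \eqref{cell} accumulate along any edge to at most $K'\eps'Z$, for a larger $K'$. We may assume that $K'\eps'\le\eps/8$.

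\medskip\noindent\textit{Step 3: Proof of \eqref{ray}.}
Let $\iota'$ be the other end of the edge of $\iota$. It is not ignored, since $\iota$ is not active. Travel from $\iota'$ to $\iota$. By (S1), we meet successively:
\begin{itemize}
\item an initial stretch, which is empty if $\iota'$ is a tip. It consists of the switch of $\iota'$, followed, if one of the working cells of this arm is being reset, by some cells that are off and by that cell;
\item a row of $i$ working cells that are on, with $2n\le i\le4n$;
\item the switch of $\iota$, if $\iota$ is not a tip.
\end{itemize}
In the initial stretch, all the maps $\phi^{b_j}_{\vartheta_j}$ but at most one are isometries. By \eqref{flow}, the value $z_*$ of $z$ at the beginning of the row satisfies
\[
|z_*|\le\sqrt3\,Z+K'\eps'Z\le2Z.
\]
By Lemma~\ref{trotter}, the composition of the maps of the row differs at $z_*$ from $\Psi_{T'}$ by at most $2C_T\tau Z$, where $T'=i\tau/2\ge T$. The map of the last switch is $-\sigma_\iota\mathrm{Id}$, and passing to the derivative that points into the edge replaces $z$ by $\overline z$. Consequently
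\[
\bigl|z_\iota+\sigma_\iota\overline{\Psi_{T'}z_*}\bigr|\le2C_T\tau Z+2K'\eps'Z\le\tfrac12\eps Z .
\]
In particular $|\Psi_{T'}z_*|\le2Z$. By the choice of $T$, the point $\overline{\Psi_{T'}z_*}$ is at distance at most $\frac12\eps Z$ from $\R_+(-1,1)$. This gives \eqref{ray}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Given constants $(c_e)_{e\in\mathcal E}$, consider the nonlinearity equal to $f(x,s-c_e)$ on the edge $e$. It still satisfies (F), \eqref{growth} and (AR), with a smaller $\theta$ and a larger $s_0$. Let $c=\max_e|c_e|$, let $u$ be a solution of the corresponding problem \eqref{P}, and set $w_e=u-c_e$ on $e$. Assume that the $w_e$ are not all zero, so that Proposition~\ref{ends} applies and $Z>0$.

\medskip\noindent\textit{Step 1: $Z\le3Dc$.}
Let $\vv$ be a vertex of degree at least three and $a=u(\vv)$. For an end $\iota$ of an edge $e$ at $\vv$, write $z_\iota=(a-c_e,y_\iota)$. If $\iota$ is not active, \eqref{ray} implies
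\begin{equation}\label{signs}
\sigma_\iota(a-c_e)\ge-\eps Z,\qquad|y_\iota+a-c_e|\le2\eps Z.
\end{equation}
By (S2), the first inequality holds with both signs, so $|a|\le c+\eps Z$. Hence $|a-c_e|\le2c+\eps Z$ for every end at $\vv$, and $|y_\iota|\le2c+3\eps Z$ for every end at $\vv$ which is not active. There is at most one active end. For it, the Kirchhoff condition gives $|y_\iota|\le(D-1)(2c+3\eps Z)$. Thus $|z_\iota|\le D(2c+3\eps Z)$ for all branch ends.

At a tip which is not ignored, the derivative vanishes, and \eqref{ray} gives $|z_\iota|\le2\eps Z$. Altogether
\[
Z\le2Dc+3D\eps Z=2Dc+\tfrac13Z,
\]
as claimed.

\medskip\noindent\textit{Step 2: Proof of (i).}
If all the $c_e$ are zero, Step~1 contradicts $Z>0$. So $u\equiv0$ is the only solution.

\medskip\noindent\textit{Step 3: Proof of (ii).}
Fix a vertex $\vv$ of degree at least three. Both initial signs occur among its ends, and these ends do not all belong to the same edge. So there are two distinct edges $e_+$ and $e_-$ having ends at $\vv$ with initial signs $+1$ and $-1$ respectively. Take $c_{e_+}=c>0$ and $c_e=0$ for all other edges, with $3DKc<1/\Lambda_0$.

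Suppose that $u$ is a solution. The $w_e$ are not all zero, because $u$ is continuous at $\vv$. By Step~1, $M\le KZ<1/\Lambda_0$. If $k\ge1$, we would have
\[
M>e^{k/\delta-\eta k}/\Lambda_0\ge1/\Lambda_0 .
\]
Hence $k=0$, and the current signs are the initial ones. Now \eqref{signs} gives $a-c\ge-\eps Z$ and $-a\ge-\eps Z$. Adding these inequalities,
\[
c\le2\eps Z\le6D\eps c=\tfrac23c,
\]
a contradiction.
\end{proof}

\begin{remark}
The slopes of $f$ at $s=0$ are not the source of the a priori bound. Modify $\omega_j$ on $(0,1]$ so that it is a multiple of $E^\delta$ near $0$, keeping $0\le\kappa\le C\delta$. Then $f$ is $C^1$ in $s$, $f(x,s)=o(s)$ at $0$, and (F), (AR) and \eqref{growth} still hold. The argument is unchanged when $k\ge1$. So every solution satisfies $E^*\le e^{2/\delta}$, and the set of all solutions is bounded in $L^\infty$ without any assumption on the Morse index.
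\end{remark}

\section{Nodal patterns for autonomous equations}\label{sec:auto}

Let $g$ be as in Theorem~\ref{auto}, and let $G(s)=\int_0^sg$. In this section the constants may depend on $g$ and $\G$. By (AR), $G(s)/|s|^\theta$ is nondecreasing in $|s|$ on each of the half-lines $\pm s\ge s_0$.

Fix $E_0>2\max_{[-s_0,s_0]}|G|$. For $E\ge E_0$, the equation $G(s)=E$ has exactly two roots, $\xi_+(E)>s_0$ and $-\xi_-(E)<-s_0$. Let $\varphi_E$ be the solution of $-\varphi''=g(\varphi)$ with $\varphi(0)=\xi_+(E)$ and $\varphi'(0)=0$. It is even and periodic, with two zeros per period. Its period
\[
P(E)=\sqrt2\int_{-\xi_-(E)}^{\xi_+(E)}\frac{\mathrm ds}{\sqrt{E-G(s)}}
\]
is continuous in $E$. It need not be monotone, so we work with
\[
N(E)=\max_{E_0\le E'\le E}\frac1{P(E')} .
\]

\begin{lemma}\label{timemap}
We have $P(E)\to0$ as $E\to\infty$. There are $L>1$, $t_1>1$ and $C$ such that, for all $E\ge E_0$,
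\[
N(LE)\ge2N(E),\qquad N(tE)\le\bigl(1+C\sqrt{t-1}\bigr)N(E)\quad\text{for }1\le t\le t_1 .
\]
\end{lemma}

\begin{proof}
For $0\le\pm s\le\xi_\pm(E)$, we have
\begin{equation}\label{gap}
\frac E2\Bigl(1-\frac{|s|}{\xi_\pm(E)}\Bigr)\le E-G(s)\le2E .
\end{equation}
Indeed, $|G(s)|\le E/2$ if $|s|\le s_0$, and $0<G(s)\le E(|s|/\xi_\pm(E))^\theta$ otherwise.

With $\xi=\xi_++\xi_-$, it follows that $P(E)\asymp\xi(E)/\sqrt E$. Since $\xi(E)E^{-1/\theta}$ is nonincreasing, we get $P\to0$, $N(E)\asymp\sqrt E/\xi(E)$ and
\[
N(LE)\ge C^{-1}L^{1/2-1/\theta}N(E).
\]
This gives the first inequality for $L$ large.

For $t\ge1$, restrict the integral defining $P(tE)$ to $[-\xi_-(E),\xi_+(E)]$. The function $\sigma\mapsto\sigma^{-1/2}-(\sigma+h)^{-1/2}$ is nonincreasing for $h\ge0$, so \eqref{gap} gives
\[
P(E)-P(tE)\le\frac{\sqrt2\,\xi(E)}{\sqrt E}\int_0^1\Bigl[\Bigl(\frac\sigma2\Bigr)^{-1/2}-\Bigl(\frac\sigma2+t-1\Bigr)^{-1/2}\Bigr]\dd\sigma\le C\sqrt{t-1}\,P(E).
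\]
The second inequality follows.
\end{proof}

We shall use the Poincar\'e--Miranda theorem \cite{Mi} in the following form. A continuous map from a box in $\R^d$ to $\R^d$ has a zero if, for each $i$, its $i$-th component has opposite signs on the two faces orthogonal to the $i$-th axis.

\begin{proof}[Proof of Theorem \ref{auto}]
Suppose first that $\G$ has only one vertex, so that all edges are loops. For all sufficiently large integers $n_e$, there are energies $E_e$ with $n_eP(E_e)=\ell_e$. On each loop, take a translate of $\varphi_{E_e}$ equal to $s_0$ at the vertex. The two derivatives of each loop cancel in the Kirchhoff condition, and the theorem follows.

Assume now that there are at least two vertices. Number the edges $e=1,\dots,q$, with the loops first. At each vertex, the edge with the highest number is then not a loop. At a vertex of degree at least three, we set $\sigma_\iota=+1$ for the end of this edge and $\sigma_\iota=-1$ for all other ends.

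It suffices to show that every sequence $m_k\to\infty$ has a subsequence along which the number of realized vectors is at least $cm_k^q$, for some $c>0$. Let $|\G|$ be the total length. Since $N$ is continuous and unbounded, we can choose $H_k\to\infty$ such that
\[
2|\G|\,N(LH_k)=m_k .
\]
By Lemma~\ref{timemap}, $N(H_k)\asymp m_k$.

\medskip\noindent\textit{Step 1: Choice of the energy windows.}
By Lemma~\ref{timemap}, the functions $t\mapsto N(tH_k)/N(H_k)$ are uniformly bounded and equicontinuous on $[1,L]$. Along a subsequence, they converge uniformly to a continuous nondecreasing function $\bar N$, with $\bar N(1)=1$ and $\bar N(L)\ge2$. Let $t_0<L$ be the largest point where $\bar N=1$.

Set $r_q=\min\{\frac12,L-t_0\}$. For $e=q,q-1,\dots,1$ in turn, choose $r_e'\in(0,r_e)$ such that
\[
\bar N(t_0+r_e')<\bar N(t_0+r_e),
\]
and put $r_{e-1}=r_e'/D^2$. This is possible because $\bar N$ is continuous and $\bar N>\bar N(t_0)$ to the right of $t_0$. Define
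\[
N_e^-=N\bigl(H_k(t_0+r_e')\bigr),\qquad N_e^+=N\bigl(H_k(t_0+r_e)\bigr).
\]
For large $k$, we have $N_e^+-N_e^-\ge cm_k$ with $c>0$. In particular, there is $r_e''\in(r_e',r_e]$, depending on $k$, such that
\[
1/P\bigl(H_k(t_0+r_e'')\bigr)=N_e^+ .
\]
Fix any integers $n_e$ with
\begin{equation}\label{range}
\ell_eN_e^-+1<n_e<\ell_eN_e^+-1 .
\end{equation}
There are at least $c'm_k^q$ such vectors, with $c'>0$, and all of them satisfy $2\sum_en_e\le m_k$. We show that each of them is realized.

\medskip\noindent\textit{Step 2: A finite-dimensional system.}
The unknowns are $\gamma_e\in[r_e',r_e'']$ for each edge, and $\mu_\vv\in[0,r_q]$ for each vertex of degree at least three. They determine the energies and the vertex values
\[
E_e=H_k(t_0+\gamma_e),\qquad a_\vv=\xi_+\bigl(H_k(t_0-\mu_\vv)\bigr).
\]
These are well defined for large $k$, since $t_0-\mu_\vv\ge\frac12$. For a branch end $\iota$ of $e$ at $\vv$, put
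\[
\tau_\iota=\sigma_\iota\int_{a_\vv}^{\xi_+(E_e)}\frac{\mathrm ds}{\sqrt{2(E_e-G(s))}} .
\]
For a tip, put $\tau_\iota=0$. The numbers $\tau_\iota$ depend continuously on the unknowns, and $|\tau_\iota|\le P(E_e)/2$. Denoting by $\iota,\iota'$ the two ends of $e$, and by $e(\iota)$ the edge of an end $\iota$, consider the system
\begin{align}
A_e&:=\frac{\ell_e-\tau_\iota-\tau_{\iota'}}{P(E_e)}-n_e=0&&\text{for every edge }e,\label{A}\\
B_\vv&:=\sum_{\iota\text{ at }\vv}\sigma_\iota\sqrt{\gamma_{e(\iota)}+\mu_\vv}=0&&\text{for every vertex }\vv\text{ of degree at least three}.\label{B}
\end{align}

Given a solution of this system, parametrize $e$ by $[0,\ell_e]$ starting from $\iota$, and define
\[
u_e(x)=\varphi_{E_e}(x-\tau_\iota).
\]
By \eqref{A}, the argument runs from $-\tau_\iota$ to $n_eP(E_e)+\tau_{\iota'}$. At each branch end, $u_e$ therefore takes the value $a_\vv$, and its derivative pointing into the edge is
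\[
\sigma_\iota\sqrt{2H_k(\gamma_e+\mu_\vv)} .
\]
At a tip its derivative is zero. So $u$ is continuous, and \eqref{B} is the Kirchhoff condition. Since $\varphi_{E_e}$ is positive on $[-|\tau_\iota|,|\tau_\iota|]$ and on $[-|\tau_{\iota'}|,|\tau_{\iota'}|]$, the function $u$ is positive at the vertices and has exactly $2n_e$ zeros on $e$.

\medskip\noindent\textit{Step 3: Solving the system.}
By \eqref{range},
\[
A_e\le\ell_eN_e^-+1-n_e<0\quad\text{if }\gamma_e=r_e',\qquad
A_e\ge\ell_eN_e^+-1-n_e>0\quad\text{if }\gamma_e=r_e'' .
\]
If $\mu_\vv=0$, the positive term of $B_\vv$ is at least $D$ times each of the negative terms in absolute value, by the choice of the $r_e$. There are at most $D-1$ negative terms, so $B_\vv>0$. If $\mu_\vv=r_q$, then, as there are at least two negative terms,
\[
B_\vv\le\sqrt{2r_q}-2\sqrt{r_q}<0 .
\]
The Poincar\'e--Miranda theorem gives a solution of \eqref{A}--\eqref{B}.
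\end{proof}

\begin{proof}[Proof of Corollary \ref{nls}]
The function $g(s)=|s|^{p-2}s-\lambda s$ satisfies (AR) with any $\theta\in(2,p)$, and $1/P(E)\asymp\xi_+(E)^{(p-2)/2}$. The solutions constructed above satisfy $\ell_e/P(E_e)\le n_e+1\le m$ on each edge. Hence $\|u\|_\infty^{p-2}\le Cm^2$.

The Morse index of $u$ is the number of negative eigenvalues of
\[
-\frac{\mathrm d^2}{\mathrm dx^2}+\lambda-(p-1)|u|^{p-2}
\]
with Kirchhoff conditions. Dropping the continuity conditions at the vertices can only increase this number. It is therefore at most the total number of Neumann eigenvalues of the edges below $Cm^2$, which is at most $C'm$. Applying Theorem~\ref{auto} with $\lfloor m/C'\rfloor$ in place of $m$ gives the result.
\end{proof}

\appendix
\section{The segment and the circle}\label{app}

In Corollary~\ref{class}, the implication (b)$\Rightarrow$(c) is trivial and (c)$\Rightarrow$(a) follows from Theorem~\ref{main}. We recall the classical argument for (a)$\Rightarrow$(b) in the setting of (F); see \cite{Ha,Ja}.

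On each cell the energy is conserved and has compact sublevel sets. So the Cauchy problem on $[0,\ell]$ is globally solvable, and the map from initial to final data is an area-preserving homeomorphism of the plane. Solutions with large initial data stay far from the origin. By superlinearity, the number of turns that they make around it tends to infinity with the size of the data.

On a segment, apply the intermediate value theorem to the final angle of the solution starting from $(a,0)$, as $a\to+\infty$. This gives infinitely many solutions with $u'(0)=u'(\ell)=0$.

On a circle, first cut off the Hamiltonians in a fixed disc so that the origin becomes an equilibrium. This does not affect large solutions. We then use the Poincar\'e--Birkhoff theorem in the following form \cite{Re}. If an area-preserving Poincar\'e map of the plane fixes the origin, and the number of turns is less than an integer $n$ on one circle centred at the origin and greater than $n$ on a larger one, then there is a fixed point between the two circles which makes exactly $n$ turns. Taking a fixed large inner circle, we obtain a periodic solution for every sufficiently large $n$.

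\end{document}
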